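# Stability of the Thermal Layer at a Heated or Cooled Wall for the Full Compressible Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the impermeable wall problem for the full compressible Navier–Stokes equations on the half line, when the wall temperature differs from the one selected by the Euler equations. We prove that the self-similar thermal layer, alone or superposed with a 3-rarefaction wave, is asymptotically stable if it is initially wide. Both amplitudes may be arbitrarily large. The layer emits sound, and for a gas at rest at infinity the squared $L^2$ norm of the perturbation grows exactly like $\ln t$. The usual time-uniform energy estimate is therefore false. The proof combines weighted energy estimates with an estimate that keeps the growing energy from concentrating.

## 1 Introduction

In Lagrangian coordinates, a viscous heat-conducting gas on the half line satisfies

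$$
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=\mu(u_x/v)_x,\\
c_v\theta_t+pu_x=\kappa(\theta_x/v)_x+\mu u_x^2/v,
\end{cases}\qquad x>0,\ t>0. \tag{1.1}
$$

Here $v$, $u$, $\theta$ are the specific volume, velocity and temperature, and $\mu,\kappa>0$ are constants. The gas is ideal and polytropic:
$$p=R\theta/v,\qquad s=c_v\ln\theta+R\ln v,\qquad c_v=R/(\gamma-1),\qquad c_p=\gamma c_v,\qquad \gamma>1 .$$
Writing $W=(v,u,\theta)$, we prescribe

$$u(0,t)=0,\qquad \theta(0,t)=\theta_->0,\qquad W(x,0)=W_0(x)\to W_+=(v_+,u_+,\theta_+)\ \ (x\to\infty). \tag{1.2}$$

Half-line problems are classified by the boundary velocity as inflow, outflow or impermeable wall problems [17]. Problem (1.1)–(1.2) is of the third kind. If $u_+\ge0$ and no vacuum forms, the Euler solution is a 3-rarefaction wave, possibly trivial, which leaves a state $(v_*,0,\theta_*)$ at the wall. Its temperature is determined by $W_+$, so in general $\theta_*\ne\theta_-$. The wall is characteristic, and the gap is bridged by a diffusive layer of width $\sqrt t$. The question is whether this layer is stable.

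The matched case $\theta_-=\theta_*$ has been studied extensively. For $u_+=0$, Li and Liang [14] proved convergence for large data, building on [1, 13]. Rarefaction and shock waves at a wall are treated in [7] and [12]. Diffusive temperature layers, or viscous contact waves, are known to be stable at a free boundary [8] and on the whole line [6, 9], including for large perturbations [10, 15]. For the inflow problem, Qin and Wang [20] proved the stability of a boundary layer, a contact wave and a rarefaction wave in superposition, and shocks were added in [11]. These results require a weak contact wave, and their perturbations stay bounded in $L^2$. The preprint [22] treats a Dirichlet problem with a strong contact wave for a special class of data. We have not checked its argument and do not use it.

A rigid wall behaves differently. The layer changes volume at the rate $t^{-1/2}$ and acts as a piston on the rest of the gas. Such thermally induced sound is classical in acoustics [21]. Its energy diverges logarithmically, so smallness in $L^\infty$ cannot come from smallness in $H^1$.

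Our results are, roughly, the following.

(I) For every $\theta_->0$ and every rarefaction strength short of vacuum, an initially wide layer superposed with the rarefaction wave is asymptotically stable in $L^\infty$, with an algebraic rate (Theorem 2.1).

(II) If $u_+=0$ and $\theta_-\ne\theta_+$, the squared $L^2$ distance to the layer is comparable to $\ln t$ (Theorem 2.2).

We start from the method of [20]. Waves with different speeds are superposed, the terms at the boundary are controlled by $|g(x)|\le|g(0)|+\sqrt x\|g_x\|$, and the critical terms of the diffusive wave are controlled by Gaussian-weighted estimates going back to [6]. Three ingredients are added.

1. The emitted sound is built into the approximate solution, with a cutoff on a logarithmic scale.
2. The scaling symmetry of the layer provides a weight that removes the restriction on its amplitude. This is an instance of the general relative entropy principle [19].
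3. An $L^4$ estimate up to the wall, with only polynomial dependence on the energy, excludes concentration.

The third uses a diagonalization of the viscosity in the spirit of [16] and an interaction functional of Glimm type [3, 5]. Interaction functionals and normal forms were recently used for contact waves in [15], and estimates on finite time windows in [4, 15], in settings where the energy is bounded.

**Notations.** The norms of $L^2$, $L^p$ and $H^k$ on $(0,\infty)$ are $\|\cdot\|$, $\|\cdot\|_{L^p}$ and $\|\cdot\|_k$. We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$. Constants depend only on the gas, $W_+$ and $\theta_-$. Throughout,
$$T=T_0+t,\qquad \xi=x/\sqrt T,$$
where $T_0$ is large. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$.

## 2 Preliminaries and main results

The characteristic speeds are $-Z,0,Z$, where $Z=\sqrt{\gamma p/v}$. Assume

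$$0\le u_+<\frac{2\sqrt{\gamma R\theta_+}}{\gamma-1}. \tag{2.1}$$

Then the 3-rarefaction curve $\{s=s_+,\ u=u_+-\int_{v_+}^vZ\,dv,\ v\ge v_+\}$ contains exactly one state $W_*=(v_*,0,\theta_*)$. Its pressure and speed are denoted by $p_*$ and $Z_*$.

### 2.1 Thermal layer

Put $a=\kappa p_*/(Rc_p)$. The layer is the self-similar solution $\Theta^c(\xi)$ of

$$\Theta^c_t=a(\ln\Theta^c)_{xx},\qquad \Theta^c(0)=\theta_-,\quad\Theta^c(\infty)=\theta_*, \tag{2.2}$$

together with $V^c=R\Theta^c/p_*$; see [2, 8]. Define
$$m=1\quad\text{if }\theta_-\ge\theta_*,\qquad m=1+\frac{\xi(\Theta^c)'}{2\Theta^c}\quad\text{if }\theta_-<\theta_* .$$

**Lemma 2.1.** *Problem (2.2) has a smooth monotone solution. For some $c_0>0$, the functions $\Theta^c-\theta_*$ and $m-1$ and all their $\xi$-derivatives are $O(e^{-2c_0\xi^2})$. Moreover*

$$1\le m\le C,\qquad m(0)=1,\qquad (\Theta^cm)_t\ge a\,m_{xx}. \tag{2.3}$$

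**Proof.** The equation is equivalent to
$$(\ln\Theta^c)'(\xi)=g_0\exp\Big(-\frac1{2a}\int_0^\xi y\,\Theta^c(y)\,dy\Big).$$
Insert on the right a continuous function with values between $\theta_-$ and $\theta_*$, and choose $g_0$ to meet the end values. This defines a compact continuous map, and Schauder's theorem gives a solution. The formula gives monotonicity and the bounds.

If $\theta_-\ge\theta_*$, then $\Theta^c_t\ge0$, which gives (2.3). Otherwise $m\ge1$. Since $\sigma\Theta^c(\sqrt\sigma x,t)$ solves the equation in (2.2) for each $\sigma>0$, differentiation at $\sigma=1$ gives $(\Theta^cm)_t=am_{xx}$. ∎

### 2.2 Rarefaction wave

Following [18], let $\lambda(x,T)$ solve $\lambda_T+\lambda\lambda_x=0$ with initial value
$$\lambda_0=\tfrac12(Z_++Z_*)+\tfrac12(Z_+-Z_*)\tanh x.$$
Let $W^R(x,t)$ be the point of the rarefaction curve at which $Z=\lambda(x,T)$. It solves the Euler equations and approaches the centered rarefaction wave uniformly as $t\to\infty$. Put $\tau=T-x/Z_*$.

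**Lemma 2.2.** *We have $V^R_t=U^R_x\ge0$ and $|\partial^\alpha W^R|\lesssim T^{-1}$ for $|\alpha|\ge1$. For $|\alpha|\ge2$, $\|\partial^\alpha W^R\|_{L^1}\lesssim T^{-1}$. Where $\tau\ge0$, $W^R-W_*$ and its derivatives are $O(e^{-c\tau})$.*

**Proof.** Along $x=y+T\lambda_0(y)$ we have $\lambda_x=\lambda_0'/(1+T\lambda_0')$. Since $|\lambda_0^{(j)}|\lesssim\lambda_0'$, induction gives $|\partial_x^j\lambda|\lesssim\lambda_0'/(1+T\lambda_0')^3$ for $j\ge2$. Also $\int\lambda_0'(1+T\lambda_0')^{-2}dy\lesssim T^{-1}$, and $y\le-Z_*\tau$. Time derivatives are reduced to space derivatives by the equation. ∎

The expected asymptotic state is

$$W^a=(V^c,0,\Theta^c)+\chi(\xi)(W^R-W_*). \tag{2.4}$$

### 2.3 Emitted sound wave

Set
$$A=-\frac{\kappa(\Theta^c)'(0)}{c_p\theta_-},\qquad b=\frac{\gamma-1}{\gamma p_*},\qquad k=\tau^{-1/2}\chi\Big(\frac{4\ln\tau}{\ln T}-\frac52\Big).$$
Thus $k=\tau^{-1/2}$ for $\tau\ge T^{7/8}$, and $k$ is understood to vanish for $\tau\le T^{3/4}$. Define
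$$P^L=p_*+Z_*Ak,\qquad U^L=\frac\kappa{c_p}(\ln\Theta^c)_x+Ak,\qquad \Theta^L=\Theta^c\big(1+bZ_*A\chi(\xi)k\big),\qquad V^L=\frac{R\Theta^L}{P^L},$$
and
$$\bar W=(V,U,\Theta)=(V^L,U^L,\Theta^L)+\chi(\xi)(W^R-W_*).$$
Then $U(0,t)=0$ and $\Theta(0,t)=\theta_-$. Let $P$ and $S$ be the pressure and entropy of $\bar W$. Let $r=(r_1,r_2,r_3)$ be its residual in (1.1), that is, left side minus right side.

**Lemma 2.3.** *For large $T_0$ the following hold.*

*(i) $|\bar W_x|\lesssim T^{-1/2}e^{-c_0\xi^2}+T^{-1}$. The functions $\bar W_t,U_x,P_x$ and all derivatives of $\bar W$ of order at least two are $O(T^{-1})$.*

*(ii) $V_t=V^c_t+U^R_x+O(T^{-9/8})$, $S_t=c_p\Theta^c_t/\Theta^c+O(T^{-9/8})$, and $P\ge p_*-CT^{-3/8}$. For $x\le Z_*T/2$,*
$$|P-p_*|+|\Theta-\Theta^c|+T^{1/2}|(\Theta-\Theta^c)_x|\lesssim T^{-1/2}.$$

*(iii) $r=r^L+r^R$, where $\|r^L\|\lesssim T^{-1}(\ln T)^{-1/2}$ and $\|r^R\|_{L^1}\lesssim T^{-1}$. The residual and its derivatives are $O(T^{-1})$ in $L^2\cap L^\infty$.*

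*(iv) $\|\bar W-W^a\|^2\lesssim\ln T$, $\|\bar W-W^a\|_{L^\infty}\lesssim T^{-3/8}$, and $\|(\bar W-W^a)_x\|_1^2\lesssim T^{-3/2}$.*

**Proof.** A derivative of $k$ of order $j$ is $O(\tau^{-1/2-j})$ and is supported in $\tau\ge T^{3/4}$. By Lemmas 2.1 and 2.2, products of the rarefaction part with the layer or the sound are $O(e^{-cT^{3/4}})$. This gives (i), (ii) and (iv).

The rarefaction contributes to $r$ only through its viscous terms, which form $r^R$. In the layer, the terms of order $T^{-1}$ cancel by (2.2) and $V^c_t=\frac\kappa{c_p}(\ln\Theta^c)_{xx}$. The remaining terms there are $O(T^{-3/2})$. Outside the layer, $(V^L,U^L,\Theta^L)-W_*$ is $Ak$ times a third eigenvector, up to $O(k^2)$. Hence, up to the exponentially small products,
$$|r^L|\lesssim T^{-3/2}e^{-c\xi^2}+|k_t+Z_*k_x|+|k|(|k_x|+|k_t|)+|k_{xx}|+k_x^2 .$$
The second term is $O(\tau^{-1/2}(T\ln T)^{-1})$, so its norm is $O(T^{-1}(\ln T)^{-1/2})$. The others have norm $O(T^{-9/8})$. Derivatives are estimated in the same way. ∎

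### 2.4 Main results

**Theorem 2.1.** *Let $v_+,\theta_+,\theta_->0$ and assume (2.1). There are $T_*$ and $C$ with the following property. Let $T_0\ge T_*$, $u_0(0)=0$, $\theta_0(0)=\theta_-$, and*

$$\|W_0-W^a(\cdot,0)\|^2\le\ln T_0,\qquad \|(W_0-W^a(\cdot,0))_x\|_1\le T_0^{-1/6}. \tag{2.5}$$

*Then (1.1)–(1.2) has a unique global solution with $W-W^a\in C([0,\infty);H^2)$ and $(u,\theta)_x\in L^2_{\rm loc}([0,\infty);H^2)$. It satisfies*

$$\|(W-W^a)(t)\|_{L^\infty}\le CT^{-1/22}, \tag{2.6}$$

$$\|(W-W^a)(t)\|^2+\int_0^t\|(W-W^a)_x\|_1^2\,dt'\le C\ln T. \tag{2.7}$$

**Theorem 2.2.** *Let $u_+=0$ and $\theta_-\ne\theta_+$. Suppose that a global solution takes values in a compact subset of $\{v,\theta>0\}$ and satisfies (2.7) with some constant. Then, for some $c>0$ and all large $t$,*
$$\|(W-W^a)(t)\|^2\ge c\ln t,\qquad \|(W-W^a)(t)\|_{L^\infty}\ge c\,(t\ln t)^{-1/3}.$$

**Remark.** Condition (2.5) admits an $H^2$ neighborhood of the profile, and also perturbations that are large in $L^2$ but flat. Theorem 2.2 shows that (2.7) is sharp, and that no solution with values in such a compact set obeys its time-uniform version. We do not claim that the exponent in (2.6) is optimal. Arbitrary large data and the case $u_+<0$ are not treated.

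## 3 Stability analysis

### 3.1 Reformulation of the problem

Let $f=(\phi,\psi,\zeta)=W-\bar W$ and $q=p-P$. Then

$$
\begin{cases}
\phi_t-\psi_x=-r_1,\\
\psi_t+q_x=\mu\big(\frac{u_x}v-\frac{U_x}V\big)_x-r_2,\\
c_v\zeta_t+p\psi_x+qU_x=\kappa\big(\frac{\theta_x}v-\frac{\Theta_x}V\big)_x+\mu\big(\frac{u_x^2}v-\frac{U_x^2}V\big)-r_3,\\
\psi(0,t)=\zeta(0,t)=0.
\end{cases}\tag{3.1}
$$

Put
$$D_1=\|f_x\|^2,\qquad D_2=\|f_{xx}\|^2,\qquad D_3=\|f_{xt}\|^2,\qquad Y=\|f_t\|^2+\|\phi_{xt}\|^2,$$
$$\mathcal G=\frac1T\int e^{-c_0\xi^2}|f|^2dx,\qquad \mathcal G_a=\frac1T\int e^{-c_0\xi^2}(q^2+\psi^2)\,dx .$$

We use the standard local theory (see [1]).

**Proposition 3.1 (Local existence).** *For compatible $H^2$ data with $v,\theta$ bounded away from zero, (3.1) has a unique solution with $f\in C([0,t_0];H^2)$ and $(\psi,\zeta)\in L^2(0,t_0;H^3)$. The time $t_0$ depends only on the $H^2$ norm and the lower bounds.*

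**Proposition 3.2 (A priori estimate).** *There are $\varepsilon>0$ and $T_*$ such that the following holds. Assume $T_0\ge T_*$ and (2.5), and suppose that on $[0,t_1]$*

$$\|f\|_{L^\infty}+\|f_x\|_1\le\varepsilon,\qquad\|f\|^2\le(\ln T)^2. \tag{3.2}$$

*Then on the same interval*

$$\|f\|^2+\int_0^t(D_1+D_2+D_3+\mathcal G)\,dt'\lesssim\ln T, \tag{3.3}$$

$$\|f\|_{L^\infty}\le T^{-1/22},\qquad\|f_x\|_1\le T^{-1/25}. \tag{3.4}$$

For large $T_*$, (3.2) holds strictly at $t=0$, and (3.3)–(3.4) improve it. Theorem 2.1 therefore follows by continuation and Lemma 2.3(iv). We assume (3.2) until the end of Section 3.4.

### 3.2 Estimates of the derivatives

We differentiate in time, since this preserves the boundary conditions. The computations are justified by difference quotients. We use the half-line inequalities
$$\|g_x\|^2\lesssim\|g\|\|g_{xx}\|,\qquad \|g_x\|_{L^4}^4\lesssim\|g\|_{L^\infty}^2\|g_{xx}\|^2.$$
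Put
$$\ell=\ln\frac vV,\qquad\vartheta=\ln\frac\theta\Theta,\qquad \delta=\|f\|_{L^\infty}^2+\|f_x\|_{L^\infty}^2+T^{-1},\qquad B=T^{-1}D_1+T^{-3/2}.$$

**Lemma 3.1.** *We have*

$$Y\lesssim D_1+D_2+\mathcal G+T^{-3/2},\qquad\|(\psi,\zeta)_{xx}\|^2\lesssim Y+\delta D_2+B, \tag{3.5}$$

$$\|\zeta_{xxx}\|^2\lesssim D_3+\delta D_2+B,\qquad\|(\psi,\zeta)_{xx}\|^2\lesssim D_3+B+D_1^{1/2}(D_3+\delta D_2+B)^{1/2}, \tag{3.6}$$

$$\frac d{dt}\|\ell_{xx}\|^2+c\|\ell_{xx}\|^2\le C(D_3+\|\zeta_{xx}\|^2+\delta D_2+B),\qquad\|\phi_{xx}-v\ell_{xx}\|^2\lesssim\delta D_2+B. \tag{3.7}$$

*There is also a functional $\mathcal Y$, equivalent to $Y$ up to $O(T^{-3/2})$, such that*

$$\mathcal Y'+cD_3\le C\int(|f_t|^3+|f_x|^2|f_t|^2)\,dx+CT^{-1/2}(D_1+Y)+CT^{-3/2}. \tag{3.8}$$

**Proof.** Let $\mathfrak n_1=T^{-1/2}|f_x|+T^{-1}|f|+|r|+|r_x|$, so that $\|\mathfrak n_1\|^2\lesssim B$. By (3.1), $\psi_{xx}=\phi_{xt}+r_{1x}$ and
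$$\kappa\zeta_{xx}/v=c_v\zeta_t+p\psi_x+O(|f_x|^2+\mathfrak n_1).$$
Differentiating the third equation of (3.1) gives
$$|\zeta_{xxx}|\lesssim|f_{xt}|+|f_x|^2+(|f_x|+T^{-1/2})|f_{xx}|+\mathfrak n_1.$$
These relations, (3.1) and interpolation give (3.5) and (3.6).

The momentum equation can be written as

$$\mu\ell_{xt}=\psi_t+q_x+\tilde r,\qquad\tilde r=r_2-\mu(r_1/V)_x,\qquad q=P(e^{\vartheta-\ell}-1). \tag{3.9}$$

Since $q_{xx}=-p\ell_{xx}+O(|\zeta_{xx}|+|f_x|^2+\mathfrak n_1)$, differentiating in $x$ and multiplying by $\ell_{xx}$ gives (3.7).

For (3.8), differentiate (3.1) in $t$ and multiply the equations by $\frac pv\phi_t$, $\psi_t$, $\zeta_t/\theta$. We have
$$q_t=-\tfrac pv\phi_t+\tfrac Rv\zeta_t+O(T^{-1}|f|),$$
so the principal first-order terms cancel after one integration by parts. The derivatives of the viscous fluxes equal $\mu\psi_{xt}/v$ and $\kappa\zeta_{xt}/v$, up to $O(\mathfrak e)$, where
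$$\mathfrak e=(|f_x|+T^{-1/2})|f_t|+T^{-1}(|f_x|+|f|).$$
The time derivatives of the coefficients are $O(|f_t|+T^{-1})$. Writing $\mathcal E_1$ for the right side of (3.8), we obtain
$$\frac d{dt}\int\Big(\frac pv\phi_t^2+\psi_t^2+\frac{c_v}\theta\zeta_t^2\Big)dx+c\|(\psi,\zeta)_{xt}\|^2\le\mathcal E_1 .$$

Next differentiate (3.9) in $t$ and multiply by $\ell_{xt}$. Since $\psi_t(0,t)=0$,
$$\frac d{dt}\int\Big(\frac\mu2\ell_{xt}^2-\psi_t\ell_{xt}\Big)dx=\int\big(\ell_{xt}(q_{xt}+\tilde r_t)+\psi_{xt}\ell_{tt}\big)dx .$$
Here $q_{xt}=-p\ell_{xt}+O(|\zeta_{xt}|+\mathfrak e)$, $\ell_{xt}=\phi_{xt}/v+O(\mathfrak e)$, and $|\ell_{tt}|\lesssim|\psi_{xt}|+\mathfrak e+|r|+|r_t|$. Adding a small multiple of this identity to the preceding inequality gives (3.8). ∎

### 3.3 Energy estimates

Let
$$\mathcal F=T^{-17/16}+T^{-1}(\ln T)^{-1/2}\|f\|.$$
We first show that the acoustic part of $\mathcal G$ is of lower order.

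**Lemma 3.2.** *There is a functional $\mathcal W=O(T^{-1/2}\|f\|^2)$ such that $\mathcal W'+c\mathcal G_a\le CT^{-1/4}D_1+C\mathcal F$.*

**Proof.** With $Z^2=\gamma P/V$, (3.1) gives
$$\psi_t+q_x=(j_1)_x-r_2,$$
$$q_t+Z^2\psi_x=(j_2)_x+O\big(|f||f_x|+|f_x|^2+\mathfrak n_1\big),$$
where $|j_1|+|j_2|\lesssim|f_x|+T^{-1/2}|f|$. Take
$$g=\exp\Big(K\int_0^\xi e^{-c_0y^2}dy\Big)-1,\qquad\mathcal W=-T^{-1/2}\int\frac{g\,q\psi}{Z^2}\,dx.$$
Since $g(0)=0$, no boundary terms arise. The principal part of $\mathcal W'$ is
$$-\tfrac12T^{-1/2}\int\big((g/Z^2)_xq^2+g_x\psi^2\big)dx.$$
For large $K$ this is at most $-c\mathcal G_a+CT^{-3/2}\|f\|^2$. The other terms are bounded by
$$CT^{-1/2}\int\big(|f_x|^2+T^{-1}|f|^2+|f|^2|f_x|+(|r|+|r_x|)|f|\big)dx.$$
Finally, $T^{-1/2}\int|f|^2|f_x|\lesssim T^{-1/2}\|f\|^{3/2}D_1^{3/4}\lesssim T^{-1/4}D_1+T^{-5/4}\|f\|^6$. Now use (3.2). ∎

**Lemma 3.3.** *Estimate (3.3) holds.*

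**Proof.** Write $\mathcal R$ for any quantity with the following property: for every $\nu>0$, if $\varepsilon$ and $1/T_0$ are small enough, then
$$|\mathcal R|\le\nu(D_1+D_2+\mathcal G)+C_\nu(D_3+\mathcal G_a+\mathcal F).$$
By Young's inequality, this class contains the integrals of
$$|f||f_x|^2,\quad T^{-9/8}|f|^2,\quad T^{-1}|f||f_x|,\quad T^{-1}e^{-c_0\xi^2}(|q||f|+|f|^3),\quad T^{-1/2}e^{-c_0\xi^2}|q||f_x|.$$
By (3.6), it contains $\|(\psi,\zeta)_{xx}\|^2$ and $(D_1+\mathcal G)^{1/2}\|(\psi,\zeta)_{xx}\|$. It also contains $\int|r||f|$, because
$$\int|r^R||f|\lesssim T^{-1}\|f\|^{1/2}D_1^{1/4}\le\nu D_1+C_\nu T^{-4/3}\|f\|^{2/3}.$$

*Step 1: relative entropy.* Put
$$n=\frac{s-S}{c_p},\qquad \varpi=\vartheta-n=\frac{\gamma-1}\gamma\ln\frac pP.$$
The entropy equation gives

$$c_p\theta n_t+\zeta S_t=\frac\kappa R\big(p\vartheta_x+q(\ln\Theta)_x\big)_x+\mu\Big(\frac{u_x^2}v-\frac{U_x^2}V\Big)+O(|r|). \tag{3.10}$$

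Let $\mathcal E=\frac12\psi^2+c_v\zeta+P\phi-c_p\Theta n$. It equals $\frac12c_p\Theta n^2$, plus a positive definite form in $(q,\psi)$, plus $O(|f|^3)$.

Let $\hat p$ and $\hat\theta$ be the remainders in the first-order Taylor expansions of $p(v,s)$ and $\theta(v,s)$ at $(V,S)$. Then
$$\mathcal E_t=\psi\psi_t-q\phi_t+c_p\zeta n_t-V_t\hat p+S_t\hat\theta .$$
Since $p(v,s)$ is convex, $U^R_x\hat p\ge0$. Up to $O(|q||f|+|f|^3)$,
$$\hat p=\tfrac\gamma2P\vartheta^2,\qquad\hat\theta=\tfrac\gamma2\Theta\vartheta^2,\qquad\zeta^2/\theta=\Theta\vartheta^2.$$
Use (3.1), (3.10), Lemma 2.3(ii), and $(\zeta/\theta)_x=e^{-\vartheta}\vartheta_x$. The boundary terms vanish, and

$$\frac d{dt}\int\mathcal E\,dx+c\|\psi_x\|^2+c_p\int\Big(a\vartheta_x^2+\frac12\Theta^c_t\vartheta^2\Big)dx\le\mathcal R. \tag{3.11}$$

*Step 2: the weight.* At a cold wall $\Theta^c_t<0$, and (3.11) need not be dissipative. Put $\omega=1-1/m\in[0,1-c]$. This function vanishes at the wall and decays like a Gaussian. Multiplying (3.10) by $-\omega n\Theta^c/\theta$ gives
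$$-\frac{c_p}2\frac d{dt}\int\omega\Theta^cn^2dx=c_p\int\Big(a(\omega n)_x\vartheta_x+\big(\omega\Theta^c_t-\tfrac12(\omega\Theta^c)_t\big)\vartheta^2\Big)dx+\mathcal R.$$
We have
$$(\omega n)_x\vartheta_x=(\omega\vartheta)_x\vartheta_x-\omega\varpi_x^2-\omega\varpi_xn_x-\omega_x\varpi\vartheta_x.$$
The second term has the good sign, and the last belongs to $\mathcal R$.

Add this identity to (3.11) and put $h=\vartheta/m$, so that $h(0,t)=0$. The terms in $\vartheta$ on the left become
$$c_p\int\Big(a\,h_x(mh)_x+\tfrac12(\Theta^cm)_th^2\Big)dx=c_p\int\Big(am\,h_x^2+\tfrac12\big((\Theta^cm)_t-am_{xx}\big)h^2\Big)dx.$$
By (2.3), this is at least $c\|h_x\|^2$.

The cross term $-c_pa\int\omega\varpi_xn_x$ remains on the right. The momentum equation gives
$$-\int\omega\varpi_xn_x=b\int\omega n_x\psi_t+\mathcal R=b\frac d{dt}\int\omega n_x\psi+b\int(\omega\psi)_xn_t+\mathcal R .$$
By (3.10), $|n_t|\lesssim|\zeta_{xx}|+|f_x|^2+\mathfrak n_1$. So the last integral also belongs to $\mathcal R$.

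*Step 3: the full dissipation.* Since $|h(x)|^2\le x\|h_x\|^2$,
$$\mathcal G+\|\zeta_x\|^2\lesssim\|h_x\|^2+\mathcal G_a+T^{-3/2}.$$
Multiplying the momentum equation by $-\phi_x$ gives
$$-\frac d{dt}\int\psi\phi_x\,dx+c\|\phi_x\|^2\le C(\|(\psi,\zeta)_x\|^2+\mathcal G)+\mathcal R.$$
Together with (3.7), this shows that for small fixed $\epsilon_1,\epsilon_2>0$ the functional
$$\mathcal H_0=\int\Big(\mathcal E-\frac{c_p}2\omega\Theta^cn^2-c_pab\,\omega n_x\psi-\epsilon_1\psi\phi_x\Big)dx+\epsilon_2\|\ell_{xx}\|^2$$
satisfies $\mathcal H_0'+c(D_1+D_2+\mathcal G)\le\mathcal R$. Fix $\nu$ so that its terms are absorbed.

Now let $\mathcal H=\mathcal H_0+K(\mathcal Y+\mathcal W)+K^2T^{-3/2}$ with $K$ large. By (3.2), (3.5) and $\int|f_t|^3\lesssim\|f_t\|(\|f_t\|^2+D_3)$, the right side of (3.8) is at most
$$o(1)(D_1+D_2+D_3+\mathcal G)+C\mathcal F\qquad\text{as }\varepsilon,\,1/T_0\to0.$$
Hence, by Lemma 3.2,
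$$\mathcal H'+c(D_1+D_2+D_3+\mathcal G)\le C\mathcal F.$$
After integration by parts, the two indefinite terms of $\mathcal H_0$ are $O(\|f\|\|\psi_x\|+T^{-1/2}\|f\|^2)$, and $\|\psi_x\|^2\lesssim Y+T^{-2}$. Thus $\mathcal H\ge c\|f\|^2$. Also $\mathcal H(0)\lesssim\ln T_0$. Since $\int_0^tT^{-1}(\ln T)^{-1/2}dt'\le2\sqrt{\ln T}$, integration gives (3.3). ∎

### 3.4 Non-concentration of the energy

It remains to prove (3.4). Fix $t$ and an interval $[t_0,t]$ of length at most $T^{1/3}$. In this subsection $A\lesssim_*B$ means $A\le C(\ln T)^CB$. The $L^p$ norm in space and time is written $[\![\cdot]\!]_p$.

**Characteristic variables.** Write (1.1) in the conserved variables $(v,u,c_v\theta+u^2/2)$. The characteristic components of the perturbation at $\bar W$ are
$$z_1=\psi-\frac QZ,\qquad z_2=P\phi+c_v\zeta+\frac{\psi^2}2,\qquad z_3=\psi+\frac QZ,\qquad Q=\frac{qv}V+\frac{(\gamma-1)\psi^2}{2V},$$
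where $Z^2=\gamma P/V$. Put
$$\mathfrak n=T^{-1/2}(|f|+|f_x|)+|r|+|r_x|,\qquad \Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)=\operatorname{diag}(-Z,0,Z).$$
Then

$$z_t+(\Lambda z+\Gamma(z))_x=\big(\mathsf Bz_x+O(|f||f_x|+\mathfrak n)\big)_x+O(\mathfrak n), \tag{3.12}$$

where $\Gamma(z)=O(|z|^2)$ and all coefficients depend smoothly on $\bar W$. The diagonal entries of $\mathsf B$ are positive:
$$d_1=d_3=\frac\mu{2V}+\frac{(\gamma-1)\kappa}{2c_pV},\qquad d_2=\frac\kappa{c_pV}.$$

If $z_1=z_3=0$, then $\psi=q=0$ and the Euler flux is unchanged. Direct computation gives $\Gamma_2=q\psi$. Hence

$$\Gamma(0,z_2,0)=0,\qquad\Gamma_2=\tfrac Z4(z_3^2-z_1^2)+O(|z|^3). \tag{3.13}$$

Set $y=z+\mathsf Cz_x$, where $\mathsf C_{ii}=0$ and $\mathsf C_{ij}=-\mathsf B_{ij}/(\lambda_i-\lambda_j)$ for $i\ne j$. Then
$$\mathsf B+\Lambda\mathsf C-\mathsf C\Lambda=\mathsf D:=\operatorname{diag}(d_1,d_2,d_3).$$

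The next lemma supplies approximate quartic entropies. Its proof is in the Appendix.

**Lemma 3.4.** *For $i=1,2,3$ there are polynomials in $y$, with coefficients smooth in $\bar W$, of the form*
$$w_i=y_i+\sum_{j\in\{1,3\}\setminus\{i\}}c_{ij}y_j^2,\qquad H_i=w_i^4(1+O(|w|)),\qquad F_i=\lambda_iH_i+O(|w_i|^3|w|^2),$$
*such that*
$$\big|\nabla H_i\,(\Lambda+\Gamma'(y))-\nabla F_i\big|\lesssim|w|^3\sum_{l\ne i}|w_iw_l|+|w|^6+\mathbf 1_{i\ne2}\,w_i^2|w_{4-i}w_2| .$$

The last term is the only critical one, and it is absent for $i=2$. This triangular structure is what makes the dependence on the energy polynomial.

With $\chi=\chi(x)$, define on $[t_0,t']$, for $t'\le t$,
$$\mathcal D=\sum_i\iint\chi w_i^2w_{ix}^2,\qquad N=\iint\chi'|w|^4,$$
$$M(t')=T^{-1/6}+\sup\big(\|f\|_{L^4}^4+Y+D_2\big)+\int D_3+\mathcal D+N .$$

**Lemma 3.5.** *If $M=M(t')\le T^{-1/7}$, then $M\lesssim_*M(t_0)+M^{57/56}$.*

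**Proof.** *Step 1: consequences of interpolation.* The Gagliardo–Nirenberg inequality $\|g\|_{L^\infty}\lesssim\|g\|_{L^4}^{6/7}\|g_{xx}\|^{1/7}$ and its analogue for $g_x$ give
$$|f|+|f_x|+|w|\lesssim\eta:=M^{2/7}.$$
By (3.3), (3.6) and (3.7),
$$\int D_2\lesssim_*M+\Big(M+\eta^2\int D_2\Big)^{1/2}.$$
Therefore $\int D_2\lesssim_*M^{1/2}$ and $[\![\zeta_{xxx}]\!]_2^2\lesssim_*M$.

Put $\mathfrak g=\eta|f_x|+|f_{xx}|+\mathfrak n$. Since $[\![\mathfrak n]\!]_2^2\lesssim_*T^{-2/3}$,

$$[\![\eta\mathfrak g]\!]_2^2+[\![f_x]\!]_4^4\lesssim_*M^{15/14}. \tag{3.14}$$

We also have $|y_x|+|w_x|\lesssim|f_x|+\mathfrak g$, so $[\![y_x]\!]_2+[\![w_x]\!]_2\lesssim_*1$. From $\|w\|_{L^\infty}^4\lesssim\|w\|^2\|w_x\|^2$ and $\|w\|_{L^\infty}^6\lesssim\|w\|_{L^4}^4\|w_x\|^2$ we get

$$[\![w]\!]_8^8\lesssim_*M,\qquad[\![w]\!]_{10}^{10}\lesssim_*M^2,\qquad[\![w]\!]_{12}^{12}\lesssim_*\eta^2M^2. \tag{3.15}$$

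The same bounds hold for $f$.

Near the wall, $f_{xx}$ is too large to satisfy $\int D_2\lesssim_* M$. Its acoustic part does satisfy this bound. Define
$$\Pi=q-\mu\Big(\frac{u_x}v-\frac{U_x}V\Big),\qquad\alpha_1=\psi-\frac\Pi Z,\qquad\alpha_3=\psi+\frac\Pi Z.$$
Since $\psi_x=\phi_t+r_1$ and $\Pi_x=-\psi_t-r_2$, we have, for $j=1,3$,

$$
\begin{gathered}
\alpha_j=w_j+O(|f_x|+|f|^2+\mathfrak n),\qquad\alpha_{jx}=y_{jx}+O(\mathfrak g)=w_{jx}+O(\mathfrak g),\\
\sup\|\alpha_x\|^2+[\![\alpha_{xx}]\!]_2^2\lesssim_*M,\qquad[\![\alpha_x]\!]_2\lesssim_*1 .
\end{gathered}\tag{3.16}
$$

*Step 2: local balance laws.* By (3.12), $z_t=-\Lambda z_x+O(\mathfrak g)$. The choice of $\mathsf C$ therefore gives
$$y_t+(\Lambda+\Gamma'(y))y_x=(\mathsf Dy_x+\mathsf G)_x+O(\mathfrak n+T^{-1/2}\mathfrak g),\qquad|\mathsf G|\lesssim\mathfrak g .$$
Multiply by $\nabla H_i=O(|w_i|^3)$. Using $\eta|y_x|\lesssim\mathfrak g$ and $y_{ix}=w_{ix}+O(\mathfrak g)$, we find
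$$(\nabla H_i)_x\cdot(\mathsf Dy_x+\mathsf G)=12d_iw_i^2w_{ix}^2+8\sum_jc_{ij}d_jw_i^3y_{jx}^2+O\big(\eta\mathfrak g(|w_iw_{ix}|+\eta\mathfrak g)+|w|^3\mathfrak n\big).$$
Only acoustic indices $j\ne i$ occur in the sum. For these, replace $y_{jx}$ by $\alpha_{jx}$, at the cost of $O(\eta^2\mathfrak g^2)$, and write
$$w_i^3\alpha_{jx}^2=(w_i^3\alpha_j\alpha_{jx})_x-3w_i^2w_{ix}\alpha_j\alpha_{jx}-w_i^3\alpha_j\alpha_{jxx}.$$
Lemma 3.4 and (3.16) now yield

$$(H_i)_t+(\lambda_iH_i+e_i)_x+12d_iw_i^2w_{ix}^2=\sigma_i, \tag{3.17}$$

where $|e_i|\lesssim|w_i|^3(|w|^2+|f_x|+\mathfrak g)$ and

$$
\begin{aligned}
|\sigma_i|\lesssim{}&\eta\mathfrak g(|w_iw_{ix}|+\eta\mathfrak g)+|w|^6|y_x|+(\eta^2\mathfrak g+|w|^3|f|^2)|\alpha_{xx}|+|w|^3\mathfrak n\\
&+\sum_{l\ne i}|w_iw_l|\big(|w|^3|y_x|+|w|^2|\alpha_{xx}|\big)+\mathbf 1_{i\ne2}\,w_i^2|w_{4-i}w_2||y_x| .
\end{aligned}
$$

Put $J_{il}=\iint\chi^2w_i^4w_l^4$ and $J=\sum_{i<l}J_{il}$. Apply Hölder's inequality with (3.14)–(3.16), and note that $\iint|w|^3\mathfrak n\lesssim_*\eta^2T^{-1/6}\le\eta^2M$. This gives

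$$[\![\chi\sigma_i]\!]_1\lesssim_*M^{29/28}+J^{1/4}M^{9/14}+\mathbf 1_{i\ne2}(J_{13}J_{i2})^{1/4}. \tag{3.18}$$

Similarly,

$$[\![\chi'e_i]\!]_1\lesssim\eta N+N^{3/4}[\![f_x]\!]_4+N^{1/2}[\![\eta\mathfrak g]\!]_2\lesssim_*M^{57/56}. \tag{3.19}$$

*Step 3: interaction of different families.* The densities $\rho_i=\chi H_i\ge0$ vanish near the wall and satisfy

$$(\rho_i)_t+(\lambda_i\rho_i+\chi e_i)_x=\chi\sigma_i-12d_i\chi w_i^2w_{ix}^2+\chi'(\lambda_iH_i+e_i). \tag{3.20}$$

Let $X_i=\sup\int\rho_i\,dx$, and let $K_i$ be $X_i$ plus the $L^1$ norm of the right side of (3.20). For $i<l$, differentiate
$$\int_0^\infty\rho_l(x)\int_x^\infty\rho_i(x')\,dx'\,dx$$
in time. Since $\lambda_l-\lambda_i\ge c$, we obtain
$$J_{il}\lesssim X_iK_l+X_lK_i+\iint\chi^2(H_i|e_l|+H_l|e_i|).$$
Use $|e_i|\le\nu H_i+C_\nu(|w|^8+|f_x|^4+\eta^2\mathfrak g^2)$ with $\nu$ small. By (3.14) and (3.15),

$$J_{il}\lesssim_*X_iK_l+X_lK_i+M^{31/14}. \tag{3.21}$$

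We have $X_i\lesssim M$. By (3.18) and (3.19), $K_i\lesssim_*M+J^{1/4}M^{1/2}+J^{1/2}$. Hence (3.21) gives $J\lesssim_*M^2$, and then $K_i\lesssim_*M$.

*Step 4: the triangular structure and the wall.* Put $M_0=M(t_0)+M^{57/56}\le2M$. Integrate (3.20) for $i=2$. Since $\lambda_2=0$ and the critical term is absent,
$$X_2+\iint\chi w_2^2w_{2x}^2+K_2\lesssim_*M_0.$$
By (3.21), $J_{i2}\lesssim_*MM_0$. The last term of (3.18) is therefore $\lesssim_*M_1$, where
$$M_1=M^{3/4}M_0^{1/4}.$$

On $0\le x\le1$ the boundary conditions give $|\psi|+|\zeta|\lesssim\|f_x\|_{L^4}$. Also $z_1=P\phi/(VZ)+O(|\psi|+|\zeta|)$. On this interval it follows that
$$|w|^4\lesssim w_1^4+|f_x|^4+\|f_x\|_{L^4}^4.$$
So for a large constant $K$,
$$K\lambda_1H_1+\lambda_3H_3\le-c|w|^4+C(|f_x|^4+\|f_x\|_{L^4}^4)\qquad(0\le x\le1).$$
Add $K$ times (3.20) for $i=1$ to (3.20) for $i=3$, and integrate. Since $\|f\|_{L^4}^4\lesssim\sum_i\int\rho_i+\|f_x\|_{L^4}^4$ and $\|f_x\|_{L^4}^4\lesssim\eta^2M$, we obtain

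$$\sup\|f\|_{L^4}^4+\mathcal D+N\lesssim_*M_1. \tag{3.22}$$

*Step 5: the derivatives.* We bound the right side of (3.8). Since $|f_t|\lesssim|f_x|+\mathfrak g$, (3.14) gives $\iint|f_x|^2|f_t|^2\lesssim_*M^{15/14}$. By (3.1),
$$|f_t|\lesssim|\alpha_x|+|\zeta_{xx}|+|f_x|^2+\mathfrak n.$$
The cubes of the last two terms contribute $\lesssim_*M^{15/14}$. Next,
$$[\![\zeta_{xx}]\!]_3^3\lesssim\sup\|\zeta_{xx}\|\,[\![\zeta_{xx}]\!]_2^{3/2}[\![\zeta_{xxx}]\!]_2^{1/2}\lesssim_*M^{9/8}.$$

For $j=1,3$, integration by parts gives
$$\int\chi|\alpha_{jx}|^3dx\le2\int\chi|\alpha_j\alpha_{jx}||\alpha_{jxx}|\,dx+\int\chi'|\alpha_j|\alpha_{jx}^2\,dx .$$
By (3.16), $\alpha_j\alpha_{jx}=w_jw_{jx}+O(\eta\mathfrak g+|f_x|^2)$. So the first term contributes $\lesssim_*M_1^{1/2}M^{1/2}$.

From $\|\alpha_x\|_{L^\infty}^2\le2\|\alpha_x\|\|\alpha_{xx}\|$ and (3.16),
$$\int\|\alpha_x\|_{L^\infty}^{8/3}dt\lesssim_*M,\qquad\int\|\alpha_x\|_{L^\infty}^3dt\lesssim_*M^{5/4}.$$
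Also $\iint\chi'|\alpha|^4\lesssim_*M_1$. Thus the second term contributes $\lesssim_*M_1^{1/4}M^{3/4}$, and $\iint(1-\chi)|\alpha_x|^3\lesssim_*M^{5/4}$.

Integrating (3.8), we conclude that
$$\sup Y+\int D_3\lesssim_*M_1^{1/4}M^{3/4}=M^{15/16}M_0^{1/16}.$$
By (3.5) and the damped inequality (3.7), $\sup D_2$ satisfies the same bound. Together with (3.22), this gives $M\lesssim_*M^{15/16}M_0^{1/16}$, that is, $M\lesssim_*M_0$. ∎

**Proof of Proposition 3.2.** Estimate (3.3) is Lemma 3.3. For (3.4), choose $t_0$ as follows.

- If $t\le T^{1/3}$, take $t_0=0$ and use (2.5) and Lemma 2.3(iv).
- Otherwise, (3.3) provides $t_0\in[t-T^{1/3},t]$ at which $D_1+D_2\lesssim_*T^{-1/3}$.

In both cases, (3.5) and $\|f\|_{L^4}^4\lesssim\|f\|^3\|f_x\|$ give $M(t_0)\lesssim_*T^{-1/6}$. The function $M$ is continuous. For large $T_0$, Lemma 3.5 prevents it from reaching $T^{-1/7}$ and gives $M(t)\lesssim_*T^{-1/6}$. Therefore
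$$\|f\|_{L^\infty}\lesssim_*T^{-1/21},\qquad D_2\lesssim_*T^{-1/6},\qquad D_1\lesssim\|f\|D_2^{1/2}\lesssim_*T^{-1/12}.$$
This implies (3.4) for large $T_*$, and completes the proof of Theorem 2.1. ∎

### 3.5 Proof of Theorem 2.2

Now $W_*=W_+$. Write $Z=Z_+$ and $\tilde f=W-W^a$. Constants may depend on the solution. Let $t$ be large and
$$K(t\ln t)^{2/3}\le L\le t/3,$$
where $K$ is a large constant. Put $\chi_L=\chi(x/L^{3/4})$ and
$$\mathfrak h=c_v\theta+\tfrac12u^2+p_+v-c_p\theta_+,\qquad j=(p-p_+)u-\frac{\kappa\theta_x+\mu uu_x}v,\qquad \mathfrak m=v-v_+-b\chi_L\mathfrak h .$$
Then $\mathfrak h_t+j_x=0$ and $b\mathfrak h=V^c-v_+ +O(|\tilde f|)$. Also

$$Z^2\mathfrak m+p-p_+=Z^2(1-\chi_L)b\mathfrak h+O\big(|\tilde f|^2+|\tilde f||V^c-v_+|\big). \tag{3.23}$$

Take $\beta(t')=\beta_0(t'/L)$, where $\beta_0\ge0$ is a nonzero smooth function supported in $(1,2)$. Set
$$\beta_1=\beta(t'+x/Z)+\beta(t'-x/Z),\qquad\beta_2=Z^{-1}\big(\beta(t'+x/Z)-\beta(t'-x/Z)\big).$$
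Then $\partial_{t'}\beta_1=Z^2\beta_{2x}$, $\partial_{t'}\beta_2=\beta_{1x}$, and $\beta_2=0$ at the wall. Hence $I(t')=\int(\beta_1\mathfrak m+\beta_2u)\,dx$ satisfies
$$I'=\int\beta_{2x}\Big(Z^2\mathfrak m+p-p_+-\frac{\mu u_x}v\Big)dx-b\int(\beta_1\chi_L)_x\,j\,dx .$$

Integrate over $[0,t]$ and insert (3.23). The test functions have support of length $O(L)$ in $x$, and their derivatives are $O(L^{-1})$. They meet $\{x\le L^{3/4}\}$ only for $L/2\le t'\le3L$. Elsewhere on their support, $V^c-v_+$ and $\Theta^c_x$ are $O(e^{-c\sqrt L})$. By (2.7), the errors are bounded as follows.

- Terms quadratic in $\tilde f$, or containing $\tilde f_x$, in which $\chi_L$ is not differentiated contribute $O(1+t\ln t/L)$.
- Terms linear in $\tilde f$ near the wall contribute $O(L^{3/8}\sqrt{\ln t})$.
- Terms containing $\chi_L'$ contribute $O(L^{1/4}\ln t)$.

The main term is
$$\iint\partial_{t'}\beta_1\,(1-\chi_L)(V^c-v_+)\,dx\,dt'=-\Lambda_0\int\frac{\beta(t')}{\sqrt{T_0+t'}}\,dt'+O(1),\qquad\Lambda_0=\int_0^\infty(V^c-v_+)\,d\xi .$$
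By monotonicity of the layer, $\Lambda_0\ne0$. So this term has size $\sqrt L$. Moreover,
$$|I(0)|\lesssim\sqrt L\,\|\tilde f(0)\|_{L^2(x\ge ZL)}+1=o(\sqrt L).$$
For large $K$ and $t$ we conclude that $|I(t)|\ge c\sqrt L$.

At time $t$ the test functions are supported in $\mathcal S_L=\{L<t-x/Z<2L\}$. There $|\mathfrak m|+|u|\lesssim|\tilde f|+e^{-ct}$. Thus $\int_{\mathcal S_L}|\tilde f|\,dx\ge c\sqrt L$, and
$$\int_{\mathcal S_L}|\tilde f|^2dx\ge c,\qquad\|\tilde f\|_{L^\infty}\ge cL^{-1/2}.$$
Summing the first inequality over the dyadic values of $L$ gives $\|\tilde f\|^2\ge c\ln t$. Taking the smallest $L$ in the second gives the $L^\infty$ bound. ∎

## Appendix: Proof of Lemma 3.4

Freeze $\bar W$. Treat $y_x$ as an arbitrary vector, and set $y_t=-(\Lambda+\Gamma'(y))y_x$. The assertion is then a bound for $(H_i)_t+(F_i)_x$.

For $j\in\{1,3\}\setminus\{i\}$, let $\Gamma_{ij}$ be the coefficient of $y_j^2$ in $\Gamma_i$, and take $c_{ij}=\Gamma_{ij}/(\lambda_i-\lambda_j)$. Since
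$$(\partial_t+\lambda_i\partial_x)y_j^2=(\lambda_i-\lambda_j)(y_j^2)_x+O(|y|^2)y_x,$$
these terms disappear from the equation for $w_i$. By (3.13), there is no $y_2^2$ term in any $\Gamma_i$, and no $y_1y_3$ term in $\Gamma_2$. Hence
$$w_{it}+\lambda_iw_{ix}+\Big(w_i\sum_lb_{il}w_l+b_iw_{4-i}w_2\Big)_x=O(|w|^2)w_x,\qquad b_2=0.$$

Multiply by $4w_i^3$. The term with $l=i$ is an exact derivative. For the others,
$$4w_i^3(w_iw_l)_x=(w_i^4w_l)_x+3w_i^4w_{lx},$$
$$4w_i^3(w_{4-i}w_2)_x=(4w_i^3w_{4-i}w_2)_x-12w_i^2w_{4-i}w_2w_{ix}.$$
The last product is the critical error in the lemma.

For $l\ne i$ and $\nu=4,5$,

$$(\partial_t+\lambda_i\partial_x)(w_i^\nu w_l)=(\lambda_i-\lambda_l)w_i^\nu w_{lx}+w_i^{\nu-1}O(|w|^2)w_x. \tag{A.1}$$

Adding $3b_{il}(\lambda_i-\lambda_l)^{-1}w_i^4w_l$ to $w_i^4$ therefore removes $3b_{il}w_i^4w_{lx}$.

What remains has the form $w_i^3\,\mathsf R(w)\cdot w_x$, where $\mathsf R$ is smooth and $O(|w|^2)$. Expand
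$$\mathsf R(w)=w_i^2\mathsf R_0+O\Big(|w|\sum_{l\ne i}|w_l|+|w|^3\Big).$$
The remainder gives admissible errors. The term $w_i^5w_{ix}$ is an exact derivative. By (A.1) with $\nu=5$, each term $w_i^5w_{lx}$ with $l\ne i$ is removed by a multiple of $w_i^5w_l$, at the cost of $O(|w|^6)w_x$.

The resulting density is $w_i^4(1+O(|w|))$. Every exact derivative collected above comes from a polynomial that is $O(|w_i|^3|w|^2)$, so the flux has the stated form. ∎
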